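\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\K}{\mathbb K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Mult}{\mathcal M}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cs}{$\mathrm C^*$}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Equivariant nuclearity and twisted tensor products]{Equivariant nuclearity and quantum group-twisted tensor products of \Cs-algebras}
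\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the coactions of a quantum group for which the maximal twisted tensor product of Roy and Timmermann always agrees with the minimal one of Meyer, Roy and Woronowicz. They are characterised by an equivariant completely positive approximation property. This property comes in two forms, according to whether or not the coaction on the second factor is required to be injective. It is sufficient for all \Cs-quantum groups and necessary for all semi-regular locally compact quantum groups.
\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a \Cs-algebra. By the theorem of Choi, Effros and Kirchberg \cite{CE,Ki}, the maximal and minimal tensor products of $C$ with every \Cs-algebra $D$ agree exactly when $C$ has the completely positive approximation property. Suppose now that $C$ and $D$ carry continuous coactions $\gamma$ and $\delta$ of \Cs-quantum groups $\G=(A,\Delta_A)$ and $\HH=(B,\Delta_B)$, and that $\chi\in\mathcal U(\hat A\otimes\hat B)$ is a bicharacter. Meyer, Roy and Woronowicz \cite{MRW2} constructed a minimal twisted tensor product. Roy and Timmermann \cite{RT} constructed a maximal one, with a quotient map
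\[
q\colon C\boxtimes^\chi_{\max}D\longrightarrow C\boxtimes^\chi_{\min}D.
\]
They identified the crossed products of both algebras by the generalised Drinfeld double with crossed products of untwisted tensor products. From this they deduced that $q$ is injective if (i) one factor is nuclear and (ii) the double coacts injectively on $C\boxtimes^\chi_{\max}D$ \cite[Theorems 7.5, 7.6, Corollary 7.7]{RT}. Condition (ii) refers to the algebra that one is trying to compute. It cannot be dropped, even for commutative $C$; see Example~\ref{ex:bernoulli}.

In this article, we replace (i) and (ii) by a condition on $(C,\gamma)$ alone which is also necessary. The case $D=\C$ forces $\gamma$ to be injective, and then $\chi$ pushes $\gamma$ forward to a coaction $\chi_*\gamma$ of $\widehat\HH$. We call a coaction \emph{equivariantly nuclear} if the identity map is approximated by compressions $c\mapsto t^*\pi(c)t$, where $\pi$ is a covariant representation on a Hilbert space $\cH$ and $t\in C\otimes\cH$ is almost invariant. We call it \emph{regularly nuclear} if $\pi$ can be chosen regular. See Definition~\ref{def:nuc}.

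\begin{theorem}\label{thm:main}
Let $\gamma$ be injective and let $\HH$ be a semi-regular locally compact quantum group.
\begin{enumerate}
\item[(a)] The map $q$ is an isomorphism for every $\HH$-\Cs-algebra $D$ with injective coaction if and only if $(C,\chi_*\gamma)$ is equivariantly nuclear.
\item[(b)] The map $q$ is an isomorphism for every $\HH$-\Cs-algebra $D$ if and only if $(C,\chi_*\gamma)$ is regularly nuclear.
\end{enumerate}
Both ``if'' statements hold for every \Cs-quantum group $\HH$.
\end{theorem}

Part (a) concerns the class of coactions used in \cite{MRW2}, and part (b) the class used in \cite{RT}. Locally compact groups, their duals, and all compact and discrete quantum groups are semi-regular. We do not know whether the ``only if'' statements hold without semi-regularity. The theorem includes the following special cases.
\begin{enumerate}
\item For trivial quantum groups, it is the theorem of Choi, Effros and Kirchberg.
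\item Let $\chi$ come from a homomorphism $p\colon H\to G$ of locally compact groups. Then $q$ is injective for all nuclear $C$ and all injective $\delta$ if and only if $\overline{p(H)}$ is amenable.
\item Isometric actions on compact metric spaces satisfy (a) for every group. Bernoulli shifts of non-amenable groups do not.
\end{enumerate}

For compact abelian groups, Fidaleo and Vincenzi \cite{FV} related the equality of the two norms to nuclearity of fixed point algebras. Regular nuclearity is modelled on the quasi-central approximation property for group actions, which Buss, Echterhoff and Willett \cite{BEW} and Ozawa and Suzuki \cite{OS} showed to be equivalent to amenability. Gir\'on Pacheco, Kitamura and Neagu \cite{GKN} recently extended that property to tensor categories and discrete quantum groups, and proved it sufficient for full and reduced completions to agree. Equivariant nuclearity is closer to Bekka's amenable representations \cite{Be} and to the weak compactness of Ozawa and Popa \cite{OP}. For von Neumann algebras, related approximation properties were studied by De Commer and De Ro \cite{DD}.

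The main work lies in the necessity part of (a). The classical argument tests against a commutant, but the natural coaction on the corresponding test algebra need not be injective. We test instead against Shlyakhtenko's free semicircular algebras \cite{Sh}, on which quantum groups act as in \cite{Va2}, and perturb their Fock representation at the vacuum. This gives a norm inequality with constant $2$. A tensor power argument removes the constant. We then adapt Haagerup's argument with self-polar forms \cite[Chapter 23]{Pi}, which rests on the geometric mean of Pusz and Woronowicz \cite{PW}.

Section~\ref{sec:prelim} fixes notation and reduces to $\chi=W$. Section~\ref{sec:nuc} proves sufficiency. Section~\ref{sec:crit} gives a criterion in terms of standard forms and completes the proof of (b). Sections~\ref{sec:frames}--\ref{sec:inj} complete the proof of (a), and Section~\ref{sec:groups} treats group actions.

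\section{Preliminaries}\label{sec:prelim}

Our conventions are those of \cite{RT}. Hilbert spaces and \Cs-algebras with coactions are separable, representations are nondegenerate, and corepresentations are right corepresentations. We write $\otimes$ for the minimal tensor product and $[E]$ for a closed linear span. Inner products are linear in the second variable. A vector $v\in\cK$ is also regarded as an operator $\C\to\cK$, so that leg numbering applies to it.

For bounded nets $a_i,b_i\colon K\to K_i$, write $a_i\sim b_i$ if $\|(a_i-b_i)\zeta\|\to0$ for all $\zeta\in K$. Expanding the square of this norm gives two facts about contractions that we use without comment.
\begin{itemize}
\item If $a_i^*b_i\to1$ weakly, then $a_i\sim b_i$ and $a_i^*a_i\to1$ weakly.
\item If $\varphi,\pi_i$ are representations and $a_i^*\pi_i(c)a_i\to\varphi(c)$ weakly for all $c$, then $\pi_i(c)a_i\sim a_i\varphi(c)$.
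\end{itemize}

\subsection{Twisted tensor products}
A \emph{$\G$-\Cs-algebra} is a \Cs-algebra $C$ with a coaction $\gamma\colon C\to\Mult(C\otimes A)$ that is \emph{continuous}, that is, $[\gamma(C)(1\otimes A)]=C\otimes A$. It suffices to check $[\gamma(E)(1\otimes A)]=E\otimes A$ for a family of self-adjoint subspaces $E$ that generates $C$. For any representation $\mu$ of $A$, the slices of $(\id\otimes\mu)\gamma(C)$ by vector functionals span a dense subspace of $C$. We refer to this fact as \emph{slicing}.

Heisenberg pairs $(\alpha,\beta)$ and anti-Heisenberg pairs $(\bar\alpha,\bar\beta)$ are pairs of representations of $A$ and $B$ with
\[
W^A_{1\alpha}W^B_{2\beta}=W^B_{2\beta}W^A_{1\alpha}\chi_{12},\qquad
\chi_{12}W^A_{1\bar\alpha}W^B_{2\bar\beta}=W^B_{2\bar\beta}W^A_{1\bar\alpha}.
\]
A pair $(\varphi,\psi)$ of representations of $C$ and $D$ on one space is \emph{$\chi$-commutative} if $(\varphi\otimes\bar\alpha)\gamma(C)$ commutes with $(\psi\otimes\bar\beta)\delta(D)$. This does not depend on $(\bar\alpha,\bar\beta)$ \cite[Lemma 5.1]{RT}, and $C\boxtimes^\chi_{\max}D$ is universal for such pairs. The minimal product is $[j_C(C)j_D(D)]$, where
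\[
j_C(c)=(\id\otimes\alpha)\gamma(c)_{13},\qquad j_D(d)=(\id\otimes\beta)\delta(d)_{23}.
\]
Call $(\varphi,\psi)$ \emph{spatial} if $\|\sum\varphi(c_k)\psi(d_k)\|\le\|\sum j_C(c_k)j_D(d_k)\|$ for all finite sums. Then $q$ is an isomorphism if and only if every $\chi$-commutative pair is spatial. \emph{From now on, $\gamma$ is injective.}

For injective $\delta$, the minimal product does not depend on $(\alpha,\beta)$ \cite[Theorem 4.6]{MRW2}. Let us check this for arbitrary $\delta$. Applying $\gamma$ to the leg $C$ preserves norms and replaces $(\alpha,\beta)$ by $((\id\otimes\alpha)\Delta_A,1\otimes\beta)$. Conjugation by $(W^A_{1\alpha})^*$ turns this pair into $(\id\otimes1,\sigma(\beta\otimes\id)\hat\Delta_R)$, where $\sigma$ is the flip and $\hat\Delta_R$ is the right homomorphism of the dual bicharacter. So all pairs with faithful $\beta$ give the same norm, and no pair gives a larger one. No pair gives a smaller one, because applying $\delta$ to the leg $D$ replaces $\beta$ by the faithful representation $(\id\otimes\beta)\Delta_B$.

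\subsection{Reduction to the canonical bicharacter}
Write $W=W^A$, $\hat W=\sigma(W)^*$, and $\Delta,\hat\Delta$ for the comultiplications of $A,\hat A$. If $\HH=\widehat\G$ and $\chi=W$, the relations above become
\begin{align}
(\alpha\otimes\id)\Delta(a)&=W_{\beta2}\,\alpha(a)_1W_{\beta2}^*,&
(\beta\otimes\id)\hat\Delta(b)&=\hat W_{\alpha2}\,\beta(b)_1\hat W_{\alpha2}^*,\label{eq:H}\\
(\id\otimes\bar\alpha)\Delta(a)&=\hat W_{1\bar\beta}\,\bar\alpha(a)_2\hat W_{1\bar\beta}^*,&
(\id\otimes\bar\beta)\hat\Delta(b)&=W_{1\bar\alpha}\,\bar\beta(b)_2W_{1\bar\alpha}^*.\label{eq:aH}
\end{align}

For general $\chi$, define $\Delta_R$ and $\Delta_L$ by $(\id\otimes\Delta_R)W^A=W^A_{12}\chi_{13}$ and $(\id\otimes\Delta_L)W^A=\chi_{12}W^A_{13}$. By \cite[Theorem 6.1]{MRW1} and \cite[Appendix B]{RT}, there is an injective continuous coaction $\chi_*\gamma$ of $\widehat\HH$ on $C$ with
\[
(\gamma\otimes\id)\chi_*\gamma=(\id\otimes\Delta_R)\gamma,\qquad
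(\chi_*\gamma\otimes\id)\gamma=(\id\otimes\Delta_L)\gamma.
\]

\begin{lemma}\label{lem:reduce}
Both twisted tensor products are unchanged if $(\G,\gamma,\chi)$ is replaced by $(\widehat\HH,\chi_*\gamma,W^{\hat B})$.
\end{lemma}
\begin{proof}
Take Heisenberg and anti-Heisenberg pairs for $W^{\hat B}$. Applying \eqref{eq:H} and \eqref{eq:aH} for $\widehat\HH$ to the second leg of $\chi$, we get
\[
\chi_{1\alpha}W^B_{2\beta}=W^B_{2\beta}\chi_{1\alpha}\chi_{12},\qquad
\chi_{12}\chi_{1\bar\alpha}W^B_{2\bar\beta}=W^B_{2\bar\beta}\chi_{1\bar\alpha}.
\]
Hence $((\id\otimes\alpha)\Delta_R,1\otimes\beta)$ is a Heisenberg pair for $\chi$, and $((\bar\alpha\otimes\id)\Delta_L,\bar\beta\otimes1)$ is an anti-Heisenberg pair for $\chi$. With the first pair, $j_C$ is $(\gamma\otimes\alpha)\chi_*\gamma$. Since $\gamma$ is injective, the minimal products agree. With the second pair, $\chi$-commutativity says that $((\varphi\otimes\bar\alpha)\chi_*\gamma\otimes\id)\gamma(C)$ commutes with $(\psi\otimes\bar\beta)\delta(D)\otimes1$. Slicing the last leg, we find that the maximal products agree.
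\end{proof}

\emph{From now on, $\HH=\widehat\G$ and $\chi=W$}, and we drop $\chi$ from the notation.

\subsection{Twisting by corepresentations}
The coaction $\gamma$ lifts to a coaction $\gamma^{\mathrm u}$ of $A^{\mathrm u}$ \cite[Theorem A.2]{RT}. A corepresentation $X$ of $\widehat\G$ on $\cK$ corresponds to a representation $\mu$ of $A^{\mathrm u}$. For $c\in C$ and a representation $\varphi$ of $C$, put $c^X=(\id\otimes\mu)\gamma^{\mathrm u}(c)$ and $\varphi^X(c)=(\varphi\otimes\id)(c^X)$. The universal forms of \eqref{eq:H} and \eqref{eq:aH} \cite[Lemma 4.7, (3.6), (3.7)]{RT} give
\begin{align}
(\varphi^X\otimes\bar\alpha)\gamma(c)&=X_{2\bar\beta}\,(\varphi\otimes\bar\alpha)\gamma(c)_{13}\,X_{2\bar\beta}^*,\label{eq:T1}\\
((\varphi\otimes\alpha)\gamma)^X(c)&=X_{3\beta}^*\,(\varphi\otimes\alpha)\gamma(c)_{12}\,X_{3\beta}.\label{eq:T2}
\end{align}
By slicing, \eqref{eq:T1} determines $\varphi^X$. We have $(\varphi^X)^{X'}=\varphi^{X'_{23}X_{13}}$ and $\varphi^{\hat W}=(\varphi\otimes\id)\gamma$.

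If $\delta$ is injective, we define $\psi^V$ in the same way for a representation $\psi$ of $D$ and a corepresentation $V$ of $\G$. The formulas then hold with the roles of $\alpha,\bar\alpha$ and $\beta,\bar\beta$ exchanged. For $V=W_{\beta2}$ we have $\psi^V=(\psi\otimes\beta)\delta$. This makes sense and satisfies \eqref{eq:T1} for every $\delta$.

\subsection{Locally compact quantum groups}\label{sub:lcqg}
Let $\G$ be locally compact in the sense of \cite{KV}. Then $A$ and $\hat A$ act on $L=L^2(\G)$, with modular conjugations $J_A$ and $J_{\hat A}$. We use the Heisenberg pair $(\id,\id)$ and the anti-Heisenberg pair $(\id,\bar\beta)$ with $\bar\beta=\Ad(J_{\hat A}J_A)$. The algebra $A^c=J_AAJ_A$ commutes with $A$. By \cite[Section 2]{BSV}, $\G$ is \emph{semi-regular} if and only if
\begin{equation}\label{eq:semi}
\K(L)\subseteq[A^c\hat A].
\end{equation}
This property passes to duals and products.

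A \emph{covariant representation} $(\pi,V)$ of $C$ satisfies $V(\pi(c)\otimes1)V^*=(\pi\otimes\id)\gamma(c)$. It induces an action of $\G$ on $M=\pi(C)''$. Represent $M$ on a Hilbert space $H$ with a cyclic and separating unit vector $\xi$ and modular conjugation $J$. Let $\varphi$ be the resulting representation of $C$, and let $U$ be Vaes's unitary implementation of the action \cite[Proposition 3.7, Theorem 4.4]{Va1}. Then $(\varphi,U)$ is covariant, and we call $(\varphi,U,\xi)$ a \emph{standard form}.

\section{Equivariant nuclearity}\label{sec:nuc}

Let $(\pi,V)$ be a covariant representation on $\cH$. For $t$ in the Hilbert $C$-module $C\otimes\cH$, put
\[
\gamma_V(t)=V_{23}\,\gamma(t)\in\Mult(C\otimes\cH\otimes A),\qquad\text{where }\gamma(c\otimes h)=\gamma(c)_{13}h_2.
\]
Then $(\gamma_V\otimes\id)\gamma_V=(\id\otimes\Delta)\gamma_V$. We let $\pi(c)$ act on the leg $\cH$. Call $(\pi,V)$ \emph{regular} if it is a direct sum of pairs $((\pi_0\otimes\alpha)\gamma,W_{\beta3})$, where $\pi_0$ is a representation of $C$ and $(\alpha,\beta)$ is a Heisenberg pair.

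\begin{definition}\label{def:nuc}
We call $(C,\gamma)$ \emph{equivariantly nuclear} if there are a net of covariant representations $(\pi_i,V_i)$ on spaces $\cH_i$ and contractions $t_i\in C\otimes\cH_i$ such that
\begin{enumerate}
\item[(N1)] $t_i^*\pi_i(c)t_i\to c$ in norm for all $c\in C$;
\item[(N2)] $(t_i^*\otimes1)\gamma_{V_i}(t_i)\to1$ strictly in $\Mult(C\otimes A)$.
\end{enumerate}
We call it \emph{regularly nuclear} if the $(\pi_i,V_i)$ can be chosen regular.
\end{definition}

\begin{proposition}\label{prop:suff}
Let $\G$ be any \Cs-quantum group. Suppose that $C$ is regularly nuclear, or that $C$ is equivariantly nuclear and $\delta$ is injective. Then $C\boxtimes_{\max}D=C\boxtimes_{\min}D$.
\end{proposition}
\begin{proof}
Let $(\varphi,\psi)$ be a commutative pair on $K$. In both cases $\psi^{V_i}$ is defined, and we claim that $(1\otimes\pi_i,\psi^{V_i})$ is spatial. For regular $(\pi_i,V_i)$, this is the definition of the minimal product. Suppose that $\delta$ is injective. The sums to be estimated are images under $\psi\otimes\id$ of multipliers of $D\otimes\K(\cH_i)$. We may therefore replace $\psi$ by a faithful representation of the form $(\psi_0\otimes\beta)\delta$. By \eqref{eq:T2} and covariance, conjugation by $(V_i)_{3\alpha}$ then turns the pair into
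\[
\bigl((\pi_i\otimes\alpha)\gamma(\cdot)_{32},\ (\psi_0\otimes\beta)\delta(\cdot)_{12}\bigr),
\]
which is spatial.

Put $T_i=(\varphi\otimes\id)(t_i)$ and $\Xi_i=(\varphi\otimes\id\otimes\bar\alpha)\gamma_{V_i}(t_i)$. By (N1) and (N2),
\[
\pi_i(c)T_i\sim T_i\varphi(c),\qquad T_i^*T_i\to1,\qquad\Xi_i\sim T_i\otimes1.
\]
The operator $(V_i)_{2\bar\alpha}^*\Xi_i$ is a column with entries in $(\varphi\otimes\bar\alpha)\gamma(C)$. These entries commute with $(\psi\otimes\bar\beta)\delta(D)$. By \eqref{eq:T1}, $\Xi_i$ therefore intertwines $(\psi\otimes\bar\beta)\delta$ with $(\psi^{V_i}\otimes\bar\beta)\delta$. Replacing $\Xi_i$ by $T_i\otimes1$ and slicing, we get $\psi^{V_i}(d)T_i\sim T_i\psi(d)$. Hence, for $\zeta\in K$,
\[
\Bigl\|\sum\varphi(c_k)\psi(d_k)\zeta\Bigr\|
=\lim_i\Bigl\|\sum\pi_i(c_k)\psi^{V_i}(d_k)T_i\zeta\Bigr\|
\le\Bigl\|\sum j_C(c_k)j_D(d_k)\Bigr\|\,\|\zeta\|.\qedhere
\]
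\end{proof}

\section{A criterion in terms of standard forms}\label{sec:crit}

In Sections~\ref{sec:crit}--\ref{sec:inj}, $\G$ is a semi-regular locally compact quantum group.

\begin{proposition}\label{prop:crit}
Suppose that for every standard form $(\varphi,U,\xi)$ on $H$ there are a covariant representation $(\pi,V)$ on $\cH$ and a state $f$ on $\B(H\otimes\cH)$ such that
\begin{align}
f(y\otimes\pi(c))&=\ip\xi{y\varphi(c)\xi},\label{eq:f1}\\
f\bigl((y\otimes1)\,(\id\otimes\id\otimes\omega)(U_{13}^*V_{23}^*)\,(1\otimes\pi(c))\bigr)&=\ip\xi{y\,(\id\otimes\omega)(U^*)\,\varphi(c)\xi}\label{eq:f2}
\end{align}
for all $y\in M'$, $c\in C+\C1$ and $\omega\in\B(L)_*$. Then $C$ is equivariantly nuclear. If $(\pi,V)$ can always be chosen regular, then $C$ is regularly nuclear.
\end{proposition}
\begin{proof}
\emph{Step 1: covariant representations.} Replace $(\pi,V)$ by an infinite multiple. Then $f$ is a weak$^*$ limit of vector states $f_i$ given by unit vectors $\eta_i$. By \eqref{eq:f1} and Mazur's theorem, we can arrange that $f_i|_{M'}$ converges in norm to the vector state of $\xi$. The vectors $\xi_i$ in the natural cone that represent $f_i|_{M'}$ then converge to $\xi$ \cite{Ha}.

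The partial isometries $y\xi_i\mapsto(y\otimes1)\eta_i$ commute with $M'$ and send $\xi$ close to $\eta_i$. By Kaplansky's density theorem, we obtain contractions $t_i\in C\otimes\cH$ such that $T_i=(\varphi\otimes\id)(t_i)$ satisfies $\|T_i\xi-\eta_i\|\to0$. Now \eqref{eq:f1} gives
\begin{equation}\label{eq:w1}
T_i^*\pi(c)T_i\to\varphi(c)\quad\text{weakly}.
\end{equation}
Thus $\pi(c)T_i\sim T_i\varphi(c)$, and \eqref{eq:f2} gives $(T_i^*\otimes1)V_{23}U_{13}(T_i\otimes1)\to U$ weakly. Multiplying by $U^*$ on the right, we get
\begin{equation}\label{eq:w2}
(\varphi\otimes\id)\bigl((t_i^*\otimes1)\gamma_V(t_i)\bigr)\to1\quad\text{weakly}.
\end{equation}
These are statements about bounded nets in $M$ and $M\bar\otimes A''$. They therefore hold in the covariant representation from which the standard form was built.

\emph{Step 2: arbitrary representations.} Let $\rho$ be a representation of $C\otimes A$ on $K$, with restrictions $\varphi_1$ to $C$ and $\mu$ to $A$. Apply Step 1 to the covariant representation $(\varphi,W_{23})$ on $K\otimes L$, where $\varphi=(\varphi_1\otimes\id)\gamma$. Put
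\[
\Xi_i=(\varphi_1\otimes\id\otimes\id)\gamma_V(t_i)=V_{23}T_i\colon K\otimes L\to K\otimes\cH\otimes L.
\]
By \eqref{eq:w2}, $V_{24}W_{34}(T_i\otimes1)W_{34}^*\sim T_i\otimes1$. Multiply by $V_{23}$ and use $V_{23}V_{24}W_{34}=W_{34}V_{23}$ to get
\[
W_{34}(\Xi_i\otimes1)\sim(\Xi_i\otimes1)W_{34}.
\]
So $\Xi_i$ asymptotically commutes with $\hat A$ on the leg $L$. It commutes exactly with $A^c$ on that leg. By \eqref{eq:semi}, it asymptotically commutes with $\K(L)$.

Fix a unit vector $\eta\in L$ with vector state $\omega_\eta$. Put $t_i'=(\id\otimes\id\otimes\omega_\eta)\gamma_V(t_i)\in C\otimes\cH$ and $T_i'=(\varphi_1\otimes\id)(t_i')$. Commuting $\Xi_i$ past the rank one operators $\eta'\eta^*$ shows that
\begin{equation}\label{eq:const}
\Xi_i\sim T_i'\otimes1.
\end{equation}
In particular, $T_i'^*T_i'\to1$ weakly. By \eqref{eq:w1} and covariance, $(\pi\otimes\id)\gamma(c)_{23}\,\Xi_i\sim\Xi_i\varphi(c)$. Inserting \eqref{eq:const} and slicing, we get $\pi(c)T_i'\sim T_i'\varphi_1(c)$. So $T_i'^*\pi(c)T_i'\to\varphi_1(c)$ weakly.

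The unitary $Z=(\mu\otimes\bar\beta)(\hat W)$ commutes with $\varphi_1(C)\otimes1$. By \eqref{eq:aH}, it satisfies $(\mu\otimes\id)\Delta(a)=Z(1\otimes a)Z^*$. Hence
\[
\rho(\gamma_V(t_i'))=(\id\otimes\omega_\eta)(Z_{13}\,\Xi_iZ^*)\sim T_i'
\]
by \eqref{eq:const}. So $\rho\bigl((t_i'^*\otimes1)\gamma_V(t_i')\bigr)\to1$ weakly.

\emph{Step 3: convexity.} Let $F\subseteq C$ be finite. As $(\pi,V)$ and the contraction $t$ vary, the points
\[
\bigl((t^*\pi(c)t-c)_{c\in F},\ (t^*\otimes1)\gamma_V(t)-1\bigr)\in C^F\times\Mult(C\otimes A)
\]
form a convex set, because we may take direct sums. The strictly continuous functionals on $\Mult(C\otimes A)$ are the elements of $(C\otimes A)^*$. Finitely many functionals on $C$ and $C\otimes A$ are vector functionals in a single representation $\rho$. By Step 2 and the Hahn--Banach theorem, $0$ lies in the closure of our set for the product of the norm and strict topologies. All three steps preserve regularity of $(\pi,V)$.
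\end{proof}

\begin{theorem}\label{thm:b}
If $C\boxtimes_{\max}D=C\boxtimes_{\min}D$ for every $\widehat\G$-\Cs-algebra $D$, then $C$ is regularly nuclear.
\end{theorem}
\begin{proof}
Let $(\varphi,U,\xi)$ be a standard form and $P\subseteq M'$ a separable unital \Cs-subalgebra. Let $D_0$ be the full unital free product of $P$ and the unitisation of $\hat A^{\mathrm u}$. The trivial coaction on $P$ and the canonical coaction of $\widehat\G$ on $\hat A^{\mathrm u}$ define a continuous coaction $\delta$ on $D_0$.

The inclusion of $P$ and the representation of $\hat A^{\mathrm u}$ given by $U$ define a representation $\psi$ of $D_0$ on $H$. The pair $(\varphi,\psi)$ is commutative. On $P$ this is clear, and on $\hat A^{\mathrm u}$ it is equivalent to covariance \cite[proof of Theorem 6.2]{RT}.

Let $D$ be the image of $D_0$ under $\psi\oplus(\psi\otimes\id)\delta$. By coassociativity, $\delta$ descends to $D$. Let $\pi_0$ be a faithful representation of $C$. Let $(\pi,V)$ be the regular covariant representation associated with $\pi_0$ and the Heisenberg pair $(\id,\id)\oplus(1\otimes\id,\hat\Delta)$; it does not depend on $P$. By construction, $(1\otimes\pi,\psi^V)$ represents $C\boxtimes_{\min}D$ faithfully. Moreover, $\psi^V(y)=y\otimes1$ for $y\in P$, and $\psi^V|_{\hat A^{\mathrm u}}$ corresponds to $V_{23}U_{13}$.

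By assumption, $(\varphi,\psi)$ is spatial. So $\xi$ defines a state on $C\boxtimes_{\min}D$, which we extend to a state $f_P$ on $\B(H\otimes\cH)$. It satisfies \eqref{eq:f1} and \eqref{eq:f2} for $y\in P$. Take a weak$^*$ cluster point as $P$ increases, and apply Proposition~\ref{prop:crit}.
\end{proof}

\section{Modular frames}\label{sec:frames}

Fix a standard form $(\varphi,U,\xi)$ on $H$. We collect the modular theory that we need in a form that is stable under sums and tensor products.

\begin{definition}
A \emph{frame} consists of a corepresentation $X$ of $\widehat\G$ on a Hilbert space $\cK$ and of closed, densely defined antilinear involutions
\[
S=J_0\nabla_0^{1/2}\ \text{ on }\cK,\qquad\tilde S=\tilde J\tilde\nabla^{1/2}\ \text{ on }H\otimes\cK,
\]
written in polar form. With $\tilde U=\tilde J(J\otimes J_0)$ and $\theta(m)=\tilde U(m\otimes1)\tilde U^*$, we require:
\begin{enumerate}
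\item[(F1)] $\theta\circ\varphi=\varphi^X$.
\item[(F2)] The vectors $v_\omega=(\id\otimes\omega)(X)v$, with $v\in\Dom S$ and $\omega\in\B(L)_*$, span a core for $S$, and $Sv_\omega=(Sv)_{\bar\omega}$.
\item[(F3)] The vectors $\theta(m)(n\xi\otimes v)$, with $m,n\in M$ and $v\in\Dom S$, span a core for $\tilde S$, and
\[
\tilde S\,\theta(m)(n\xi\otimes v)=\theta(n^*)(m^*\xi\otimes Sv).
\]
\end{enumerate}
\end{definition}

\begin{example}\label{ex:frames}
(1) In the \emph{trivial frame}, $\cK=\C$, $X=1$, and $\tilde S$ is the Tomita operator of $\xi$.

(2) In the \emph{regular frame}, $\cK=L$ and $X=\hat W$. Here $S$ is the Tomita operator of the right Haar weight of $\widehat\G$, and $\tilde S$ is that of the dual weight on $M\rtimes\G$. The identity $\tilde U=U$ is the definition of $U$, and (F1) and (F3) are \cite[Definition 3.6, Proposition 3.7, Lemma 3.11]{Va1}. These results apply after flipping, since our right actions are left actions of $\G^{\mathrm{op}}$. If $\hat\Lambda$ is the GNS map of the Haar weight, then $\hat\Lambda(b)_\omega=\hat\Lambda((\id\otimes\omega)\hat\Delta(b))$, which gives the identity in (F2). The span of the $v_\omega$ is dense and invariant under $\nabla_0^{it}$, hence a core.

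(3) Finite direct sums of frames are frames.

(4) The tensor product of frames for $(\G_1,C_1)$ and $(\G_2,C_2)$ is a frame for $(\G_1\times\G_2,C_1\otimes C_2)$. Indeed, the identities hold on elementary tensors, which span cores. They extend by closedness and Kaplansky's theorem.
\end{example}

Given a frame, let $\cZ$ be the linear span of the operators
\[
\theta(m)(n\otimes v)\colon H\to H\otimes\cK,\qquad m,n\in M,\ v\in\Dom S.
\]
These commute with $M'$, so $z\in\cZ$ is determined by $z\xi$. By (F3), $z^\sharp\xi=\tilde Sz\xi$ defines an involution on $\cZ$. Put $R_z=\tilde Jz^\sharp J$. Then
\begin{equation}\label{eq:R}
R_zm=\theta(m)R_z,\qquad R_z\xi=\tilde\nabla^{1/2}z\xi,\qquad R_z^*R_z\in M'.
\end{equation}
For $z,z'\in\cZ$ and $v\in\cK$, define
\begin{gather*}
x_z(v)=R_z^*(1\otimes v)\in\B(H),\qquad g(z,z')=\ip{\tilde\nabla^{1/2}z\xi}{z'\xi},\\
Q(z,z')=(R_z^*)_{13}\,(\tilde U^*z')_{23}\in\B(H\otimes H).
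\end{gather*}
Both $g$ and $Q$ are additive under direct sums of frames and multiplicative under tensor products.

We identify $H\otimes H$ with the Hilbert--Schmidt operators by $\zeta\otimes J\zeta'\mapsto\zeta\zeta'^*$, and write $\mathcal J$ for the antiunitary that takes adjoints. Let $\mu_z(\zeta,\zeta')\in\cK$ be the vector with $\ip{\mu_z(\zeta,\zeta')}v=\ip\zeta{x_z(v)\zeta'}$ for all $v$.

\begin{lemma}\label{lem:Q}
We have $x_z(v)^*=x_{z^\sharp}(Sv)$ for $v\in\Dom S$, and
\begin{equation}\label{eq:Q}
\ip{\zeta_1\otimes J\zeta_2}{Q(z,z')(\zeta_3\otimes J\zeta_4)}
=\ip{\mu_z(\zeta_1,\zeta_3)}{\nabla_0^{-1/2}\mu_{z'}(\zeta_2,\zeta_4)}.
\end{equation}
Moreover, $\mathcal JQ(z,z')\mathcal J=Q(z',z)$ and $Q(z,z')^*=Q(z^\sharp,z'^\sharp)$.
\end{lemma}
\begin{proof}
Let $w=\theta(m^*)(n\otimes v)$. By \eqref{eq:R},
\[
\ip{m\xi}{x_z(v)n\xi}=g(z,w),\qquad\ip{n\xi}{x_{z^\sharp}(Sv)m\xi}=g(z^\sharp,w^\sharp).
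\]
These numbers are complex conjugates because $\tilde\nabla^{1/2}\tilde S\subseteq\tilde J$. This proves the first claim, which can be restated as
\begin{equation}\label{eq:mu}
\mu_z(\zeta,\zeta')\in\Dom S^*,\qquad S^*\mu_z(\zeta,\zeta')=\mu_{z^\sharp}(\zeta',\zeta).
\end{equation}
Since $\tilde U^*z'=(J\otimes J_0)R_{z'^\sharp}J$, the left side of \eqref{eq:Q} equals $\ip{\mu_z(\zeta_1,\zeta_3)}{J_0\mu_{z'^\sharp}(\zeta_4,\zeta_2)}$. Now use \eqref{eq:mu} and $J_0S^*=\nabla_0^{-1/2}$. The last two identities follow by comparing coefficients with \eqref{eq:Q} and \eqref{eq:mu}.
\end{proof}

\section{A semicircular test algebra}\label{sec:test}

Say that $C$ has \emph{property} (U) if $C\boxtimes_{\max}D=C\boxtimes_{\min}D$ for every $\widehat\G$-\Cs-algebra $D$ with injective coaction. In this section we show that (U) implies a norm inequality.

Fix a frame and $z=z^\sharp\in\cZ$ with $\|Q(z,z)\|<1$. Write $x=x_z$ and $Q=Q(z,z)$. Let $\cF=\bigoplus_{n\ge0}\cK^{\otimes n}$ be the full Fock space, $\Omega$ its vacuum, and $P_\Omega$ the projection onto $\C\Omega$. Let $\ell(v)$ be the operator that appends $v$ on the right. For $v\in\Dom S$, put
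\[
s(v)=\ell(v)+\ell(Sv)^*\in\B(\cF),\qquad
\tilde s(v)=1\otimes s(v)+x(v)\otimes P_\Omega\in\B(H\otimes\cF).
\]
Then $s(v)^*=s(Sv)$, and $\tilde s(v)^*=\tilde s(Sv)$ by Lemma~\ref{lem:Q}. Let $\mathcal D$ be the unital $*$-algebra generated by the $s(v)$, and let $N=\mathcal D''$.

\begin{lemma}\label{lem:normal}
There is a normal unital representation $\psi$ of $N$ with $\psi(s(v))=\tilde s(v)$.
\end{lemma}
\begin{proof}
The space $\cF_0=\mathcal D\Omega$ is the algebraic Fock space over $\Dom S$. Define $\Lambda$ on the algebraic tensor product $H\odot\cF_0$ by
\[
\Lambda(\zeta\otimes v_1\otimes\dots\otimes v_n)=\sum_{k=0}^nx(v_k)\cdots x(v_1)\zeta\otimes v_{k+1}\otimes\dots\otimes v_n.
\]
This map is triangular with identity diagonal, hence bijective. It commutes with each $\ell(u)^*$ and satisfies $\Lambda\ell(v)=(\ell(v)+x(v)\otimes P_\Omega)\Lambda$. So $\Lambda s(v)=\tilde s(v)\Lambda$. Therefore $\psi$ is a well-defined $*$-homomorphism on $\mathcal D$, the subspace $H\otimes\Omega$ is cyclic for it, and $\psi(d)(\zeta\otimes\Omega)=\Lambda(\zeta\otimes d\Omega)$.

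Fix a unit vector $\zeta\in H$ and $d\in\mathcal D$. Choose $e_1,\dots,e_r\in\Dom S$ such that the $\nabla_0^{1/4}e_j$ are orthonormal and $d\Omega=\sum_wa_w\,e_{w_1}\otimes\dots\otimes e_{w_n}$, a finite sum over words $w$. Then
\[
\phi_\zeta(d):=\ip{\zeta\otimes\Omega}{\psi(d)(\zeta\otimes\Omega)}=\sum_wa_w\ip\zeta{x(e_{w_n})\cdots x(e_{w_1})\zeta}.
\]
The element of $\mathcal D$ that sends $\Omega$ to $v_1\otimes\dots\otimes v_n$ is the Wick product
\[
\sum_{k=0}^n\ell(v_n)\cdots\ell(v_{k+1})\,\ell(Sv_k)^*\cdots\ell(Sv_1)^*.
\]
Its adjoint sends $\Omega$ to $Sv_n\otimes\dots\otimes Sv_1$. With $\nabla_\cF=\bigoplus_n\nabla_0^{\otimes n}$, it follows that $\|\nabla_\cF^{1/2}d\Omega\|=\|d^*\Omega\|$. Hence
\[
\sum_w|a_w|^2=\ip{d\Omega}{\nabla_\cF^{1/2}d\Omega}\le\|d\Omega\|\,\|d^*\Omega\|.
\]

Define $Q_0(h)=\sum_jx(e_j)hx(e_j)^*$ on Hilbert--Schmidt operators. For vectors $\zeta_1,\zeta_2$ and $\mu=\mu_z(\zeta_1,\zeta_2)$, Bessel's inequality and \eqref{eq:Q} give
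\[
\ip{\zeta_1\zeta_1^*}{Q_0(\zeta_2\zeta_2^*)}=\sum_j|\ip\mu{e_j}|^2\le\ip\mu{\nabla_0^{-1/2}\mu}=\ip{\zeta_1\zeta_1^*}{Q(\zeta_2\zeta_2^*)}.
\]
So both $Q_0$ and $Q-Q_0$ preserve the self-dual cone of positive operators. Consequently,
\[
\sum_{|w|=n}|\ip\zeta{x(e_{w_n})\cdots x(e_{w_1})\zeta}|^2=\ip{\zeta\zeta^*}{Q_0^n(\zeta\zeta^*)}\le\ip{\zeta\zeta^*}{Q^n(\zeta\zeta^*)}\le\|Q\|^n.
\]
By the Cauchy--Schwarz inequality,
\[
|\phi_\zeta(d)|^2\le(1-\|Q\|)^{-1}\|d\Omega\|\,\|d^*\Omega\|.
\]
Thus the positive functional $\phi_\zeta$ is strong$^*$ continuous on $\mathcal D$ and extends to a normal state on $N$. Since $H\otimes\Omega$ is cyclic, $\psi$ extends to a normal representation.
\end{proof}

Let $X^\cF=\bigoplus_nX_{n,n+1}\cdots X_{1,n+1}$ be the corepresentation on $\cF$ induced by $X$. Put $\hat\varphi=\varphi^{X^\cF}$, acting on $H\otimes\cF$. Fix a faithful representation $\pi_0$ of $C$, and put $\varphi_0=(\pi_0\otimes\id)\gamma$ and $\hat\varphi_0=\varphi_0^{X^\cF}$. The isometry $Y\colon\cF\otimes\cK\to\cF$, $u\otimes v\mapsto\ell(v)u$, intertwines $\hat\varphi^X$ with $\hat\varphi$ and $\hat\varphi_0^X$ with $\hat\varphi_0$.

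\begin{lemma}\label{lem:hom}
If $C$ has property \textup{(U)}, there is a unital $*$-homomorphism $\Pi$ on the unital \Cs-algebra generated by $\hat\varphi_0(C)$ and the $1\otimes s(v)$ such that
\[
\Pi(\hat\varphi_0(c))=\hat\varphi(c),\qquad\Pi(1\otimes s(v))=\tilde s(v).
\]
\end{lemma}
\begin{proof}
The coaction implemented by $X^\cF$ need not be continuous on the norm closure of $\mathcal D$, so we add a leg $L$. On $\cF\otimes L$, put
\[
\bar s(v)=X^\cF_{1\bar\beta}\,s(v)_1\,(X^\cF_{1\bar\beta})^*=Y_{12}X_{2\bar\beta}v_2+\bigl(Y_{12}X_{2\bar\beta}(Sv)_2\bigr)^*.
\]
By (F2), $(\id\otimes\omega)\bar s(v)=s(v_{\omega\circ\bar\beta})$. So $\bar s(v)\in N\bar\otimes\B(L)$. Let $D\subseteq N\bar\otimes\B(L)$ be the unital \Cs-algebra generated by the $\bar s(v)$, by $1\otimes A^c$ and by $1\otimes\hat A$.

Consider the corepresentation $X'=\hat W_{23}X^\cF_{13}$ and the map $\delta(d)=X'(d\otimes1)X'^*$. It fixes $1\otimes A^c$ and is given by $\hat\Delta$ on $1\otimes\hat A$. By \eqref{eq:aH}, we have $X'X^\cF_{1\bar\beta}=X^\cF_{1\bar\beta}\hat W_{23}$, so $\delta$ also fixes each $\bar s(v)$. Hence $\delta$ is an injective continuous coaction on $D$.

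We claim that $\varphi'=(\hat\varphi\otimes\id)\gamma$ and $\psi'=\psi\otimes\id$ form a commutative pair. On $1\otimes\hat A$, this is covariance of $\varphi'$. The other generators are fixed by $\delta$, so we must show that their images commute with $\varphi'(C)$. This is clear for $1\otimes A^c$.

For the remaining generators, define $Y'(u\otimes v)=(1\otimes\ell(v)+x(v)\otimes P_\Omega)u$ for $u\in H\otimes\cF$. By \eqref{eq:R} and (F1), $Y'$ intertwines $\hat\varphi^X$ with $\hat\varphi$, just as $Y$ does. Comparing slices, we find
\[
\psi'(\bar s(v))=Y'_{12}X_{2\bar\beta}v_2+\bigl(Y_{12}X_{2\bar\beta}(Sv)_2\bigr)^*,
\]
where the first leg is now $H\otimes\cF$. By \eqref{eq:T1}, both summands commute with $(\hat\varphi\otimes\bar\alpha)\gamma(C)=\varphi'(C)$. This proves the claim.

By \eqref{eq:T2}, the algebra $C\boxtimes_{\min}D$ is faithfully represented by $\varphi_0'=\varphi_0^{X'}=(\hat\varphi_0\otimes\id)\gamma$ and $d\mapsto1\otimes d$. Property (U) thus yields a $*$-homomorphism with $\varphi_0'(c)\mapsto\varphi'(c)$ and $1\otimes d\mapsto\psi'(d)$.

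By \eqref{eq:semi}, $D$ contains $1\otimes\K(L)$. Fix a rank one projection $p$ on $L$, and multiply $\varphi_0'(c)$ and $\bar s(v)$ on both sides by rank one operators. By slicing and (F2), we find that our homomorphism maps
\[
\hat\varphi_0(c)\otimes p\mapsto\hat\varphi(c)\otimes p,\qquad1\otimes s(v)\otimes p\mapsto\tilde s(v)\otimes p
\]
for all $c\in C$ and $v\in\Dom S$.
\end{proof}

\begin{proposition}\label{prop:harm}
Suppose that $C$ has property \textup{(U)}. Then for every frame and every $z=z^\sharp\in\cZ$,
\[
\ip{z\xi}{\tilde\nabla(1+\tilde\nabla)^{-1}z\xi}\le2\,\|Q(z,z)\|.
\]
\end{proposition}
\begin{proof}
Denote the left side by $h$. By homogeneity, it suffices to show that $h\le2$ when $\|Q(z,z)\|<1$. Compose $\Pi$ with the vector state of $\xi\otimes\Omega$, and extend the result to a state $\phi$ on all bounded operators.

For $w\in C\otimes\cK$, put $\ell(w)=Y(\hat\varphi_0\otimes\id)(w)$ and $w\xi=(\varphi\otimes\id)(w)\xi$. Since $\ell(w)^*\ell(w)=\hat\varphi_0(w^*w)$, we have $|\phi(\ell(w))|\le\|w\xi\|$. Consider finite sums
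\[
w=\sum c_k^X(b_k\otimes v_k),\qquad w'=\sum(b_k^*)^X(c_k^*\otimes Sv_k)
\]
with $b_k,c_k\in C$ and $v_k\in\Dom S$. Then $w'\xi=\tilde Sw\xi$ and
\[
\ell(w)+\ell(w')^*=\sum\hat\varphi_0(c_k)\,(1\otimes s(v_k))\,\hat\varphi_0(b_k).
\]
By Lemma~\ref{lem:hom} and \eqref{eq:R}, the value of $\phi$ on this element is
\[
\sum\ip\xi{\varphi(c_k)x(v_k)\varphi(b_k)\xi}=\ip{\tilde\nabla^{1/2}z\xi}{w\xi}.
\]
Therefore
\[
|\ip{\tilde\nabla^{1/2}z\xi}u|\le\|u\|+\|\tilde\nabla^{1/2}u\|
\]
for $u=w\xi$. By (F3) and Kaplansky's theorem, these vectors form a core, so the inequality holds for all $u\in\Dom\tilde\nabla^{1/2}$. Take $u=(1+\tilde\nabla)^{-1}\tilde\nabla^{1/2}z\xi$. Then the left side and $\|u\|^2+\|\tilde\nabla^{1/2}u\|^2$ both equal $h$. Thus $h\le\sqrt{2h}$.
\end{proof}

\section{The case of injective coactions}\label{sec:inj}

We first improve Proposition~\ref{prop:harm} by passing to tensor powers.

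\begin{lemma}\label{lem:tensor}
If $(C_k,\gamma_k)$ has property \textup{(U)} over $\G_k$ for $k=1,2$, then $C_1\otimes C_2$ has property \textup{(U)} over $\G_1\times\G_2$.
\end{lemma}
\begin{proof}
Let $\delta$ be an injective continuous coaction of $\widehat\G_1\times\widehat\G_2$ on $D$. Push it forward to injective continuous coactions $\delta_k$ of $\widehat\G_k$, using the right homomorphisms given by $\hat\Delta_k$ on the $k$-th factor. Then
\[
(\delta_1\otimes\id)\delta_2=\delta=\sigma_{23}(\delta_2\otimes\id)\delta_1,
\]
as one sees by applying the injective map $\delta\otimes\id\otimes\id$.

Let $(\varphi,\psi)$ be a commutative pair for $C_1\otimes C_2$ and $D$, and let $\varphi_k$ be the restriction of $\varphi$ to $C_k$. By slicing, $(\varphi_k,\psi)$ is commutative for $\gamma_k$ and $\delta_k$. By (U) for $C_2$, the pair $(\varphi_2,\psi)$ defines a representation $\psi'$ of $D'=C_2\boxtimes_{\min}D$.

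Applying $\delta_1$ to the leg $D$ gives an injective continuous coaction on $D'$. It is trivial on $C_2$ and equals $\delta_1$ on $D$. So $(\varphi_1,\psi')$ is commutative, and it is spatial by (U) for $C_1$. Finally, $C_1\boxtimes_{\min}D'=(C_1\otimes C_2)\boxtimes_{\min}D$ by the definition of the minimal product.
\end{proof}

\begin{proposition}\label{prop:geom}
Suppose that $C$ has property \textup{(U)}. Then $g(z,z)\le\|Q(z,z)\|$ for every frame and every $z=z^\sharp\in\cZ$.
\end{proposition}
\begin{proof}
We may assume that $g(z,z)=1$. Let $\nu$ be the spectral measure of $\log\tilde\nabla$ in the unit vector $\tilde\nabla^{1/4}z\xi$. This vector is fixed by $\tilde J$, so $\nu$ is symmetric. Since $z\xi\in\Dom\tilde\nabla^{1/2}$, we have $\int e^{|t|/2}\,d\nu(t)<\infty$. In particular, $\nu$ has finite variance $\kappa^2$.

By Lemma~\ref{lem:tensor} and Example~\ref{ex:frames}(4), Proposition~\ref{prop:harm} applies to $z^{\otimes n}$. Together with Jensen's inequality, it gives
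\[
2\|Q(z,z)\|^n\ge\int\frac{d\nu^{*n}(t)}{2\cosh(t/2)}\ge\frac12\int e^{-|t|/2}\,d\nu^{*n}(t)\ge\frac12e^{-\kappa\sqrt n/2}.
\]
Take $n$-th roots and let $n\to\infty$.
\end{proof}

\begin{theorem}\label{thm:a}
If $C$ has property \textup{(U)}, then it is equivariantly nuclear.
\end{theorem}
\begin{proof}
Fix a standard form. We verify the hypothesis of Proposition~\ref{prop:crit} with $(\pi,V)=(\varphi,U)$. In the trivial frame, $\cZ=M$ and
\[
Q(m,n)=JmJ\otimes n,\qquad g(m,n)=\ip\xi{JmJ\,n\xi}.
\]

Consider the convex cone of finite sums $\sum_j(Q(z_j,z_j)-g(z_j,z_j)1)$, where each $z_j=z_j^\sharp$ belongs to the trivial or the regular frame. These operators are self-adjoint by Lemma~\ref{lem:Q}. Apply Proposition~\ref{prop:geom} to $\sqrt t\oplus\bigoplus_jz_j$, with the scalar $\sqrt t$ in the trivial frame. This gives
\[
t+\sum_jg(z_j,z_j)\le\Bigl\|t+\sum_jQ(z_j,z_j)\Bigr\|\qquad\text{for all }t\ge0.
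\]
Taking $t$ large, we see that no element of the cone is negative and invertible. By the Hahn--Banach theorem, some state $f$ on $\B(H\otimes H)$ is nonnegative on the cone.

The cone is fixed pointwise by $a\mapsto\mathcal Ja^*\mathcal J$. After averaging, we may assume that $f$ is invariant under this map. By Lemma~\ref{lem:Q}, the form
\[
g_f(z,z')=f(Q(z,z'))
\]
is then hermitian in each of the two frames. Both $g_f$ and $g$ are real on pairs of $\sharp$-fixed elements. So the inequality $g_f(z,z)\ge g(z,z)$ extends from $z=z^\sharp$ to all $z\in\cZ$.

In the trivial frame, the positive form $g_f-g$ vanishes at $(1,1)$. By the Cauchy--Schwarz inequality, it vanishes at $(1,m)$ and $(m,1)$. This means that
\[
f(1\otimes m)=\ip\xi{m\xi},\qquad f(y\otimes1)=\ip\xi{y\xi}\qquad(m\in M,\ y\in M').
\]
In either frame, the definition of $Q$, the Cauchy--Schwarz inequality for $f$, and \eqref{eq:R} now give
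\[
|g_f(z,z')|\le f(R_z^*R_z\otimes1)^{1/2}f(1\otimes z'^*z')^{1/2}=\|\tilde\nabla^{1/2}z\xi\|\,\|z'\xi\|.
\]
So $g_f$ extends from the core $\cZ\xi$ to a hermitian form on $\Dom\tilde\nabla^{1/2}$ with the same bound.

Let $P=1_{[0,n]}(\tilde\nabla)$. On the range of $P$, this form is given by a bounded self-adjoint operator $b$ with $b^2\le\tilde\nabla P$. Operator monotonicity of the square root yields $b\le|b|\le\tilde\nabla^{1/2}P$. Letting $n\to\infty$, we get $g_f\le g$. Hence $g_f=g$ in both frames.

For the trivial frame, this is \eqref{eq:f1}. In the regular frame, take $z^\sharp=m\otimes v$ and $z'=\varphi(c)\otimes v'$. Then $R_z=U(JmJ\otimes J_0v)$. So $g_f(z,z')=g(z,z')$ is \eqref{eq:f2} for $y=Jm^*J$ and $\omega=\ip{J_0v}{\,\cdot\,v'}$. These functionals span a dense subspace of $\B(L)_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduce}, we may replace $(\G,\gamma,\chi)$ by $(\widehat\HH,\chi_*\gamma,W^{\hat B})$, and $\widehat\HH$ is semi-regular if $\HH$ is. Proposition~\ref{prop:suff} gives the two ``if'' statements. Theorems~\ref{thm:a} and~\ref{thm:b} give the converses.
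\end{proof}

\section{Actions of locally compact groups}\label{sec:groups}

For a second countable locally compact group, $\gamma_V(t)$ is the function $g\mapsto(g\otimes V_g)t$. Given (N1), condition (N2) says that $t_i$ is almost invariant, strictly and uniformly on compact sets.

A continuous homomorphism $p\colon H\to G$ of such groups determines a bicharacter for $A=\mathrm C_0(G)$ and $B=\mathrm C^*_{\mathrm r}(H)$. The push-forward $\chi_*$ is restriction of actions along $p$. For these bicharacters, we can say exactly when hypothesis (ii) of Roy and Timmermann may be omitted for nuclear $C$.

\begin{corollary}\label{cor:groups}
We have $C\boxtimes^\chi_{\max}D=C\boxtimes^\chi_{\min}D$ for all nuclear $G$-\Cs-algebras $C$ and all $D$ with an injective continuous coaction of $\mathrm C^*_{\mathrm r}(H)$ if and only if $G_0=\overline{p(H)}$ is amenable.
\end{corollary}
\begin{proof}
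Suppose that $G_0$ is amenable and $C$ is nuclear. Choose an almost invariant unit vector $\zeta\in\mathrm C_c(G_0)\subseteq L^2(G_0)$ and a finite set $F\subseteq C$. By Theorem~\ref{thm:main} for trivial groups, there are a representation $\pi_0$ on $\cH_0$ and a contraction $t_0\in C\otimes\cH_0$ such that $t_0^*\pi_0(c)t_0$ is uniformly close to $c$ on the compact set $(\operatorname{supp}\zeta)^{-1}\cdot F$.

On $L^2(G_0,\cH_0)$, let $\pi(c)$ act at $g$ by $\pi_0(g^{-1}\cdot c)$, and let $H$ act by left translation through $p$. Put $t(g)=\zeta(g)\,(g\otimes1)t_0$. Then
\[
t^*\pi(c)t=\int|\zeta(g)|^2\,g\cdot\bigl(t_0^*\pi_0(g^{-1}\cdot c)t_0\bigr)\,dg
\]
is close to $c$ for $c\in F$, and $h\in H$ moves $t$ by at most $\|\lambda_{p(h)}\zeta-\zeta\|$. So $C$ is equivariantly nuclear over $H$, and Theorem~\ref{thm:main}(a) applies.

Conversely, suppose that the two products always agree. Let $E=L^2(G)$ and $u=\lambda\circ p$. By Theorem~\ref{thm:main}(a), $\K(E)$ with the action $\Ad u$ is equivariantly nuclear. We can write $\cH_i=E\otimes\cH_i'$, $\pi_i(k)=k\otimes1$ and $V_i=u\otimes V_i'$. Regard $t_i$ as an operator $E\to E\otimes E\otimes\cH_i'$.

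By (N1), $k_2t_i\sim t_ik$ for compact $k$. So there are $\eta_i\in E\otimes\cH_i'$ with $\|\eta_i\|\to1$ and $\|t_i\zeta-\zeta_2(\eta_i)_{13}\|\to0$ for all $\zeta\in E$. By (N2), $\eta_i$ is asymptotically fixed by each $u_h\otimes V'_{i,h}$. A cluster point of $a\mapsto\ip{\eta_i}{(a\otimes1)\eta_i}$ is thus an $\Ad u$-invariant state on $\B(E)$.

Restrict this state to the bounded functions on $G$ for which left translation is norm continuous. The restriction is a $G_0$-invariant mean. A Bruhat function maps the corresponding functions on $G_0$ into this algebra positively, unitally and equivariantly. Hence $G_0$ is amenable.
\end{proof}

The isometry group of a compact metric space is compact. By Corollary~\ref{cor:groups}, every isometric action on such a space therefore satisfies (a), whatever the acting group. The next example shows that commutativity of $C$ is not enough.

\begin{example}\label{ex:bernoulli}
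Let $\Gamma$ be a countable non-amenable group, acting by shifts on $Z=\{0,1\}^\Gamma$ with the uniform product measure. Suppose that $\mathrm C(Z)$ is equivariantly nuclear. Then the $t_i\in L^2(Z)\otimes\cH_i$ are almost invariant, and their norms tend to $1$.

The representation of $\Gamma$ on $(L^2(Z)\ominus\C1)\otimes\cH_i$ is contained in a multiple of the regular representation. Since $\Gamma$ is not amenable, $\|t_i-1\otimes\zeta_i\|_2\to0$ for some unit vectors $\zeta_i\in\cH_i$. For $c\in\mathrm C(Z)$, condition (N1) now gives
\[
\Bigl\|c-\int c\Bigr\|_2\le\|c\otimes\zeta_i-1\otimes\pi_i(c)\zeta_i\|_2\to0.
\]
This is absurd for non-constant $c$. By Theorem~\ref{thm:main}(a), there is a \Cs-algebra $D$ with an injective continuous coaction of $\mathrm C^*_{\mathrm r}(\Gamma)$ such that $\mathrm C(Z)\boxtimes_{\max}D\to\mathrm C(Z)\boxtimes_{\min}D$ is not injective.
\end{example}

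\end{document}
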